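# Faster root extraction over high extensions of finite fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** Doliskani and Schost reduce $t$-th root extraction in $\mathbb F_{p^n}$ to $O(\log n)$ modular compositions, exponentiations, and one root extraction in a subfield. We improve the cost of each part. For every odd $p$ and every defining polynomial, a square root takes an expected $O(\mathsf M(n)\log p+n^{1.297})$ operations in $\mathbb F_p$. With the same matrix multiplication bounds, earlier work gives the exponent $1.388$. After a precomputation depending only on the field, the cost falls to $O(\mathsf M(n)(\log p+\log^2n))$. The main tool is a modular composition algorithm that also improves the best known exponent for generic inputs over arbitrary fields.

## 1. Introduction

Let $q=p^n$ and $\mathbb F_q=\mathbb F_p[X]/(f)$, with $f$ monic and irreducible of degree $n$. As in [DS14], elements are written in the monomial basis and we count operations in the base field. Polynomials of degree $n$ are multiplied in $\mathsf M(n)=O(n\log n\log\log n)$ operations, and $\mathsf C(n)$ is the cost of modular composition. The notation $\tilde O$ hides powers of $\log n$. Logarithms in cost bounds are taken to be at least $1$.

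Fix exponents $2<\omega\le3$ and $3\le\omega_2\le\omega+1$ such that bilinear algorithms multiply a $k\times k$ matrix by a $k\times k$ matrix in $O(k^\omega)$ operations, and by a $k\times k^2$ matrix in $O(k^{\omega_2})$ operations. By [ADV+25] one can take $(\omega,\omega_2)=(2.372,\,3.251)$.

The recent preprint [ABZ26], following [OAI26, Uzn26], allows $(9/4+\varepsilon,\ 25/8+\varepsilon)$ over every field. The constants can be chosen independently of $p$, since a bilinear scheme over $\mathbb Q$ reduces modulo all but finitely many primes.

### 1.1 Previous results

Let $t$ be a prime dividing $q-1$, and let $s$ be the order of $p$ modulo $t$. The main theorem of Doliskani and Schost [DS14] computes a $t$-th root in an expected
$$O\big(s\,\mathsf M(n)\log p+\mathsf C(n)\log n\big)\tag{1}$$
operations, plus one $t$-th root extraction in $\mathbb F_{p^s}$.

Brieulle, De Feo, Doliskani, Flori and Schost [BDD+19, §2.1] speed up the exponentiation responsible for the factor $s$, using a recurrence of Shoup [Sho94]. For the root in $\mathbb F_{p^s}$ they use the Kaltofen–Shoup algorithm [KS97], whose cost is at least of order $ts$.

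Further progress on (1) has come from modular composition. The table lists exponents $c$ with $\mathsf C(n)=\tilde O(n^c)$, rounded up.

| Source | Exponent | Inputs | With [ADV+25] | With [ABZ26] |
|---|---|---|---|---|
| [BK78, HP98] | $\omega_2/2$ | all | 1.626 | 1.563 |
| [NSSV24] | $1+\left(\frac1{\omega-1}+\frac2{\omega_2-2}\right)^{-1}$ | all | 1.430 | 1.388 |
| [NSSV26] | $(\omega+3)/4$ | generic | 1.343 | 1.313 |
| This paper | $\kappa$, defined in (2) | generic; all if $f$ is irreducible over $\mathbb F_p$ | **1.328** | **1.297** |

The bound of [NSSV26] cannot be inserted in (1) as it stands. The inner polynomials $X^{p^k}\bmod f$ need not be generic, and [NSSV26] leaves a Las Vegas version to future work.

Other bounds hold in special settings.

- Composition costs $n^{1+o(1)}$ field operations when $p\le n^{o(1)}$ [Uma08]. In the Boolean model it costs $n^{1+\varepsilon}\log^{1+o(1)}p$ bit operations [KU11].
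- Fast Frobenius maps or square roots are known for specially constructed representations [CL09, DS15], and for smooth $n$ after precomputation [HL18].
- Composition is quasi-linear after precomputation if the inner polynomial is generic and the field is large [NRS20]. See [HL21] for related results on multipoint evaluation.

### 1.2 New results

Put
$$\kappa=1+\left(\frac2{\omega-1}+\frac2{\omega_2-2}\right)^{-1},\qquad \Lambda=\min\{s\log p,\ \log p+\log t\log s\}.\tag{2}$$
Then $\kappa\le(\omega+3)/4$, with strict inequality when $\omega_2<\omega+1$. At $(9/4,25/8)$ its value is $197/152<1.297$.

**Theorem 1 (roots).** *For all $p,f,t$ as above, a Las Vegas algorithm decides whether $a\in\mathbb F_q^*$ is a $t$-th power and, if so, computes a $t$-th root. Its expected cost is:*

*(a) $O(\Lambda\,\mathsf M(n))+\tilde O(n^\kappa)$, without precomputation;*

*(b) $O((\Lambda+\log^2n)\,\mathsf M(n))$, after a precomputation depending only on $f$ and $s$. The precomputation has expected cost $O(\mathsf M(n)\log p)+\tilde O(n^{(\omega+1)/2})$ and stores $\tilde O(n)$ field elements.*

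*If $t^2\mid p^s-1$, one $t$-th root extraction in $\mathbb F_{p^s}$ must be added. Otherwise no such extraction is needed.*

For $t=2$ we have $s=1$, and a square root in $\mathbb F_p$ costs an expected $O(\log p)$ operations. This gives the bounds in the abstract.

For odd $t$, the condition $t^2\mid p^s-1$ says that $t$ is a Wieferich prime to base $p$. For all other odd $t$, the cost is logarithmic in $t$. This includes the case $s=n$, where the reduction of [DS14] makes no progress.

**Theorem 2 (composition).**

*(a) Let $\mathbb K$ be any field and $f\in\mathbb K[X]$ monic of degree $n$. There is a nonempty Zariski-open subset of $\overline{\mathbb K}^n$ such that, for $y\in\mathbb K[X]/(f)$ with coefficient vector in this set and any $g$ of degree less than $n$, one can compute $g(y)$ deterministically in $\tilde O(n^\kappa)$ operations.*

*(b) Let $f$ be irreducible over $\mathbb F_p$ and let $y\in\mathbb F_q$ be arbitrary. A Las Vegas algorithm computes the minimal polynomial $h$ of $y$, together with linear circuits for the isomorphism $\mathbb F_p[Y]/(h)\to\mathbb F_p(y)\subseteq\mathbb F_q$ and its inverse. One can have either*

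- *expected cost and circuit size $\tilde O(n^\kappa)$, or*
- *expected cost $\tilde O(n^{(\omega+1)/2})$ and circuit size $O(\mathsf M(n)\log n)$.*

We also treat roots of composite order, and derandomize the square root reduction of [DS14].

**Corollary 3.** *Let $m\ge2$, and suppose that no odd prime $t\mid\gcd(m,q-1)$ satisfies $p^{t-1}\equiv1\pmod{t^2}$. Without factoring $m$, one can test for and extract $m$-th roots in an expected $\tilde O((n\log p+n^\kappa)\log m)$ operations. After a precomputation depending only on $f$, the expected cost is $\tilde O(n\log p\log m)$.*

**Theorem 4.** *For odd $p$, a square root in $\mathbb F_q$ can be computed deterministically with $O(\mathsf M(n)\log p+\mathsf C(n)\log n)$ operations and one square root in $\mathbb F_p$. Here $\mathsf C(n)\ge\mathsf M(n)$ bounds the cost of any deterministic composition algorithm.*

The exponent $\kappa$ is an improvement in the algebraic model of [DS14], uniformly in $p$. It does not improve the exponents of [Uma08, KU11] in their settings. Theorem 1(b), the removal of the subfield root, and Theorem 4 apply in those settings too.

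### 1.3 Method

We represent field elements by bivariate polynomials whose supports are boxes of area $O(n)$. We move between neighbouring boxes by the *reshaping* technique of Neiger, Rosenkilde and Solomatov [NRS20]. As in [NSSV26], we compute relations only for thin boxes, in both orientations. We cross the remaining gap by the baby-step/giant-step method of [BK78, NZ04].

There are three new points.

1. Reshaping in both directions makes each baby step and giant step quasi-linear. Their number can then exceed the thickness of the boxes, which lowers the exponent.
2. Each set of relations is computed by transposing the circuit built so far. The only hypothesis needed is that certain boxes span the algebra.
3. A counting argument shows that this hypothesis holds after a random change of generator, even over $\mathbb F_2$. The idea of changing the generator at random comes from [NSSV24].

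## 2. Standard tools

A *linear circuit* is a straight-line program made of additions and multiplications by stored constants. By the transposition principle [BCS97, Thm. 13.20], a circuit of size $S$ for a map $\mathbb K^a\to\mathbb K^b$ gives one of size $O(S+a+b)$ for the transposed map.

We use standard fast polynomial arithmetic [GG13]. Reduction modulo $f$ in degree $O(n)$, multiplication by a fixed element modulo $f$, and multiplication by a fixed $n\times n$ Hankel matrix all have circuits of size $O(\mathsf M(n))$. Polynomials of bidegree less than $(u,v)$ are multiplied in $O(\mathsf M(uv))$ operations. With one factor fixed, this is again a linear circuit.

We also use minimal approximant bases [GJV03; JNV20, §3]. Let $F$ be an $\alpha\times O(\alpha)$ matrix over $\mathbb K[T]$. Given integer shifts $e_i$, define the shifted degree of a vector $b$ as $\max_i(\deg b_i+e_i)$. In $\tilde O(\alpha^\omega k)$ operations one can deterministically compute a basis of the module $\{b:Fb\equiv0\bmod T^k\}$ with the following property: every element of the module is a $\mathbb K[T]$-combination of basis vectors of no larger shifted degree.

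**Lemma 5.** *Let $H_0,\dots,H_{2\beta-2}\in\mathbb K^{\alpha\times\alpha}$ and $w_0,\dots,w_{\beta-1}\in\mathbb K^\alpha$. The block Hankel system*
$$\sum_{j<\beta}H_{i+j}b_j=w_i\qquad(0\le i<\beta)$$
*can be solved, or shown to be inconsistent, in $\tilde O(\alpha^\omega\beta)$ operations.*

*Proof.* Put $H=\sum H_kT^k$, $w=\sum w_iT^i$ and $b=\sum b_jT^{\beta-1-j}$. The system says that
$$Hb-c-T^{\beta-1}w\,\epsilon\equiv0\pmod{T^{2\beta-1}}$$
with $\epsilon=1$, for some vector $c$ of degree less than $\beta-1$.

Compute an approximant basis in the unknowns $(b,c,\epsilon)$, for the shifted degree $\max(\deg b,\ \deg c+1,\ \deg\epsilon+\beta-1)$. The system is consistent exactly when some basis vector has shifted degree at most $\beta-1$ and $\epsilon\ne0$. Such an $\epsilon$ is constant, and dividing by it gives a solution. ∎

## 3. The composition algorithm

In this section $\mathbb K$ is any field, $f$ is any monic polynomial of degree $n\ge4$, and $L=\mathbb K[X]/(f)$. Let $x$ be the class of $X$, and fix $y\in L$. The *value* of $G\in\mathbb K[X,Y]$ is $G(x,y)$.

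Let $P(u,v)$ be the space of polynomials with $\deg_X<u$ and $\deg_Y<v$. Let $N$ be the least power of two with $N\ge4n$. For a power of two $v\le N$, put
$$U_v=P(N/v,\,v),\qquad W_v=P(4N/v,\,v),$$
and let $E_v:W_v\to L$ be evaluation at $(x,y)$. We call $v$ **good for $(x,y)$** if every element of $L$ is the value of a polynomial in $U_v$.

The map $E_2$ has a circuit of size $O(\mathsf M(n))$. Our goal is a circuit for $E_V$ with $V$ large, since $W_V$ contains every $g(Y)$ of degree less than $V$.

We will use the following *splitting* remark. A circuit of size $S$ for $E_v$ gives one of size $4S+O(\mathsf M(n))$ for evaluation on $P(8N/v,2v)$, which contains $W_{2v}$. To see this, cut the input into four elements of $W_v$ and recombine their values using $x^{4N/v}$ and $y^v$.

### 3.1 Moving to a neighbouring box

**Lemma 6.** *Let $4v\le N$, and suppose a circuit of size $S$ for $E_{2v}$ is given. In*
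$$\tilde O\big(S+n\min(v,N/v)^{\omega-1}\big)$$
*operations, one either finds that $v$ is not good, or constructs circuits of size $O(\mathsf M(n))$ for value-preserving linear maps*
$$\mathrm{down}_v:W_{4v}\to W_{2v},\qquad \mathrm{up}_v:W_v\to W_{2v}.$$

*Proof.* Put $u=N/v$, so that
$$U_v=P(u,v),\quad W_v=P(4u,v),\quad W_{2v}=P(2u,2v),\quad W_{4v}=P(u,4v).$$
Let $\ell:L\to\mathbb K$ extract the coefficient of $x^{n-1}$. The pairing $(c,c')\mapsto\ell(cc')$ is nondegenerate, because its matrix is anti-triangular with ones on the anti-diagonal.

We first show how to find $B\in U_v$ with a prescribed value $w\in L$. Consider the linear system
$$\ell\big(x^iy^jB(x,y)\big)=\ell(x^iy^jw)\qquad(0\le i<u,\ 0\le j<v).\tag{3}$$
If $v$ is good, this system is consistent. The elements $x^iy^j$ then span $L$, so every solution satisfies $B(x,y)=w$.

Apply the transpose of $E_{2v}$ to the linear forms $\ell$ and $c\mapsto\ell(wc)$. This gives all $\ell(x^iy^j)$ and $\ell(x^iy^jw)$ with $i<2u$ and $j<2v$, in $O(S+\mathsf M(n))$ operations. These include all the data of (3), whose matrix has entries $\ell(x^{i+i'}y^{j+j'})$.

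Group the rows and columns according to the index with the longer range. The matrix is then block Hankel, with $\alpha=\min(u,v)$ and $\beta=\max(u,v)$. Lemma 5 solves (3) in $\tilde O(\alpha^{\omega-1}N)$ operations. We check that $B(x,y)=w$ using $E_{2v}$. If there is no solution, or if the check fails, then $v$ is not good.

Use this procedure to find $A_k,B_k\in U_v$, for $0\le k<4$, with
$$A_k(x,y)=x^{ku},\qquad B_k(x,y)=y^{kv}.$$
For $G_0,\dots,G_3\in U_v$, define
$$\mathrm{down}_v\Big(\sum_kG_kY^{kv}\Big)=\sum_kG_kB_k,\qquad \mathrm{up}_v\Big(\sum_kG_kX^{ku}\Big)=\sum_kG_kA_k.$$
These maps are defined on all of $W_{4v}$ and $W_v$ respectively, and they preserve values. Their images lie in $P(2u,2v)=W_{2v}$. Each uses four multiplications by fixed polynomials, of cost $O(\mathsf M(uv))=O(\mathsf M(n))$. ∎

Thus $E_{4v}=E_{2v}\circ\mathrm{down}_v$, and each such step only adds $O(\mathsf M(n))$ to the circuit size. Constructing the step is expensive when $v$ is near $\sqrt n$. The next lemma lets us skip that range.

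### 3.2 Skipping the middle boxes

**Lemma 7.** *Let $r,\mu$ be powers of two with $R=r\mu^2\le N$. Suppose circuits of size at most $S$ are given for $E_r$ and for a right inverse $I:L\to W_r$ of $E_r$. Then one can construct a circuit for $E_R$ of size*
$$O\big(\mu S+\mu^{\omega_2-2}\mathsf M(n)\big),$$
*at the same cost up to logarithmic factors.*

*Proof.* Put $e=4N/R$, so that $W_R=P(e,r\mu^2)$ and $W_r=P(e\mu^2,r)$. For $j<\mu$, compute $A_j=I(y^{rj})$ and write
$$A_j=\sum_{k<\mu^2}A_{jk}X^{ek},\qquad A_{jk}\in P(e,r).$$
Write an input $G\in W_R$ as
$$G=\sum_{i,j<\mu}G_{ij}Y^{r(\mu i+j)},\qquad G_{ij}\in P(e,r).$$
Define
$$H_i=\sum_{j<\mu}G_{ij}A_j=\sum_{k<\mu^2}\Big(\sum_{j<\mu}G_{ij}A_{jk}\Big)X^{ek}\ \in P(8N/r,\,2r).$$
Since $A_j$ has value $y^{rj}$,
$$G(x,y)=\sum_{i<\mu}H_i(x,y)\,(y^{r\mu})^i.\tag{4}$$

The inner sums in $H_i$ are the entries of the product of the $\mu\times\mu$ matrix $(G_{ij})$ by the fixed $\mu\times\mu^2$ matrix $(A_{jk})$. Run the bilinear matrix multiplication algorithm on these polynomial entries. It performs $O(\mu^{\omega_2})$ polynomial operations. Each is either a linear operation in $P(2e,2r)$, or a product of two elements of $P(e,r)$ of which one is fixed.

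Since $er=4N/\mu^2$, each polynomial operation costs $O(\mathsf M(n)/\mu^2)$. So a linear circuit of size $O(\mu^{\omega_2-2}\mathsf M(n))$ computes all the $H_i$.

Evaluate each $H_i$ by splitting, and compute (4) by Horner's rule. This adds $O(\mu S+\mu\mathsf M(n))$ to the size, and $\mu\le\mu^{\omega_2-2}$. ∎

### 3.3 The complete construction

**Proposition 8.** *Let $r,V$ be powers of two with $2\le r\le\sqrt n$ and $2\le V\le N$. Put*
$$S_r=(\sqrt n/r)^{\omega_2-2}\,\mathsf M(n)\log n .$$
*A deterministic algorithm, using $\tilde O(S_r+r^{\omega-1}n)$ operations, either reports failure or returns a circuit of size $O(S_r)$ for $E_V$. It does not fail if every power of two $v\le V/4$ is good.*

*Proof.* We report failure whenever Lemma 6 finds a value of $v$ that is not good. That lemma will be used $O(\log n)$ times, always with $v\le V/4$.

*Stage 1.* Start from $E_2$ and apply Lemma 6 successively to the powers of two $1\le v\le\min(r/2,V/4)$. This costs $\tilde O(r^{\omega-1}n)$. It gives circuits of size $O(\mathsf M(n)\log n)$ for $E_2,E_4,\dots,E_{\min(2r,V)}$. If $V\le2r$, we are done.

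Otherwise, lift elements of $L$ to polynomials in $X$ of degree less than $n$, and compose with the maps $\mathrm{up}_v$:
$$L\longrightarrow W_1\longrightarrow W_2\longrightarrow\cdots\longrightarrow W_r.$$
This is a right inverse of $E_r$, with a circuit of size $O(\mathsf M(n)\log n)$.

*Stage 2.* Let $\mu$ be the largest power of two with $R=r\mu^2\le\min(V,N/r)$. Then $\mu\le\sqrt N/r$. Since all these quantities are powers of two, $2R\ge\min(V,N/r)$. Lemma 7 gives a circuit of size $O(S_r)$ for $E_R$. If $V\le N/r$, then $V\in\{R,2R\}$, and splitting finishes the construction.

*Stage 3.* Otherwise $R\ge N/(2r)$. Apply Lemma 6 for $v=R/2,R,\dots,V/4$. Each of these values satisfies $N/v\le4r$. So each step costs $\tilde O(S_r+r^{\omega-1}n)$ and adds $O(\mathsf M(n))$ to the circuit size. The last step yields $E_V$. ∎

We use two choices of $r$.

**First choice.** Take $r=\Theta(n^\rho)$, where $\rho=\dfrac{\omega_2-2}{2(\omega+\omega_2-3)}$. Then
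$$\rho(\omega-1)=(\tfrac12-\rho)(\omega_2-2)=\kappa-1.$$
The construction cost and the circuit size are both $\tilde O(n^\kappa)$.

**Second choice.** Take $r=\Theta(\sqrt n)$. The construction costs $\tilde O(n^{(\omega+1)/2})$, and the circuit has size $O(\mathsf M(n)\log n)$.

*Proof of Theorem 2(a).* The condition that $v$ is good says that a matrix, whose entries are polynomials in the coefficients of $y$, has rank $n$. This is a Zariski-open condition. It holds for $y=x^{N/v}$, since the values of the monomials of $U_v$ are then $1,x,\dots,x^{N-1}$.

A finite intersection of nonempty open subsets of $\overline{\mathbb K}^n$ is nonempty. Apply Proposition 8 with the first choice of $r$, taking for $V$ the least power of two with $V\ge n$. ∎

## 4. Removing genericity

Now let $\mathbb K=\mathbb F_p$ and let $f$ be irreducible, so that $L=\mathbb F_q$. We may assume $n\ge64$, since bounded degrees are handled by linear algebra. The definition of "good" makes sense for any ordered pair of elements of $L$.

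**Lemma 9.** *Let $y\in L$ have degree $d$ over $\mathbb F_p$, and choose $z\in L$ uniformly at random. With probability at least $1/2$, all of the following hold:*

1. *$z$ generates $L$;*
2. *every power of two $v<n/2$ is good for $(x,z)$;*
3. *every power of two $v<d/2$ is good for $(z,y)$.*

*Proof.* At most $2p^{n/2}$ elements lie in proper subfields. The value $v=1$ is good for any pair whose first member generates $L$.

For a power of two $v$ with $2\le v<n/2$, put
$$\mathcal B_v=P(\lfloor n/v\rfloor+1,\ v/2).$$
Then $n/2<\dim\mathcal B_v\le n/2+v/2<3n/4$. A product of two elements of $\mathcal B_v$ lies in $U_v$, because $2\lfloor n/v\rfloor+1\le4n/v\le N/v$.

We claim that if evaluation at a pair is injective on $\mathcal B_v$, then $v$ is good for that pair. Let $A\subseteq L$ be the image of $\mathcal B_v$, so that $\dim A>n/2$. If $v$ is not good, some nonzero linear form $\phi$ vanishes on all products of two elements of $A$. Since $L$ is a field, the pairing $\phi(cc')$ is nondegenerate. Then $A\subseteq A^\perp$ forces $\dim A\le n/2$, a contradiction.

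Now fix a nonzero $B\in\mathcal B_v$. The polynomial $B(x,Y)\in L[Y]$ is nonzero, since $\deg_XB<n$. So $B(x,z)=0$ for at most $n$ values of $z$. If $v<d/2$, then $B(X,y)\in L[X]$ is also nonzero, since $\deg_YB<d$. So $B(z,y)=0$ for at most $n$ values of $z$.

There are fewer than $p^{3n/4}$ choices of $B$ for each $v$. The total failure probability is therefore at most
$$2p^{-n/2}+2n(\log_2n)\,p^{-n/4},$$
which is less than $1/2$ for $n\ge64$. ∎

The next lemma is Shoup's power projection method [Sho94], stated for circuits.

**Lemma 10.** *Let $y\in L$ have degree $d$, and let $V\le2n$. Suppose a circuit of size $S$ computes $g\mapsto g(y)$ for $\deg g<V$. In $\tilde O(S+n)$ operations one can decide whether $d\le V$. If so, one also obtains the minimal polynomial $h$ of $y$, and a circuit of size $O(S+\mathsf M(n))$ that sends $g(y)$ to $g\bmod h$ for every $g$.*

*Proof.* Let $\ell_0:L\to\mathbb F_p$ extract the constant coefficient. The map $w\mapsto(\ell_0(wx^i))_{i<n}$ is a Hankel product. Composing it with the transposed circuit gives a circuit of size $O(S+\mathsf M(n))$ for
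$$w\longmapsto(\ell_0(wy^i))_{i<V}.$$

Taking $w=1$ and $w=y^V$ gives $2V$ terms of the sequence $\ell_0(y^i)$. This sequence is nonzero and $h$ is irreducible, so its minimal polynomial is $h$. If $d\le V$, the fast Berlekamp–Massey algorithm recovers $h$. We accept a candidate only if it is nonzero, has degree at most $V$, and vanishes at $y$. No candidate passes this test if $d>V$.

For $w=g(y)$, write
$$\sum_{i\ge0}\ell_0(wy^i)Y^{-i-1}=\frac{F_w}{h},\qquad\deg F_w<d.$$
The numerator $F_w$ is obtained from the first $d$ terms by one multiplication by $h$. Multiplication by $Y$ shifts the series, up to a polynomial. Hence $F_w\equiv gF_1\pmod h$. Since $F_1\ne0$, we get $g\equiv F_wF_1^{-1}\pmod h$. ∎

*Proof of Theorem 2(b).* Fix either choice of $r$. One trial consists of the following steps. It is abandoned if Proposition 8 reports failure.

1. Choose $z\in L$ at random. Apply Proposition 8 to $(x,z)$, taking for $V$ the least power of two with $V\ge n$.
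2. Use Lemma 10 to find the minimal polynomial $f_z$ of $z$. Abandon the trial unless $\deg f_z=n$. We now have circuits for both directions of the isomorphism $L'=\mathbb F_p[Z]/(f_z)\to L$.
3. Transport $y$ to $L'$. Working in $L'$, apply Proposition 8 and Lemma 10 to the pair $(z,y)$ for $V=2,4,8,\dots$, until Lemma 10 reports $d\le V$.
4. Compose the resulting circuits with those of step 2.

Step 1 needs only values $v<n/2$ to be good. In step 3 the last $V$ satisfies $V=2$ or $V<2d$, so only values $v<d/2$ are needed. By Lemma 9, a trial succeeds with probability at least $1/2$.

Each trial uses Proposition 8 only $O(\log n)$ times. The output of a completed trial is always correct, because Lemma 6 checks every relation it uses. The two choices of $r$ give the two stated bounds. ∎

## 5. Root extraction

Let $\sigma(c)=c^p$ on $L=\mathbb F_q$. A *Frobenius call* is an evaluation of some $\sigma^k$. Following [GS92], it is a composition with inner element $\xi_k=x^{p^k}$.

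The exponents $k$ used below lie on addition chains of length $O(\log n)$. The element $\xi_1$ costs $O(\mathsf M(n)\log p)$ operations. The other $\xi_k$ on a chain cost one call each, since $\xi_{i+j}=\sigma^i(\xi_j)$.

### 5.1 Roots of coprime order

Part (i) of the next lemma is the recurrence of [Sho94] and [BDD+19, §2.1]. Part (ii) applies it to the classical formula for roots of coprime order, which is also the starting point of [BV06].

**Lemma 11.** *Let $c\in L^*$ and $1\le k\le n$.*

*(i) For $D\ge1$, one can compute $c^{\lfloor(p^k-1)/D\rfloor}$ with $O(\log k)$ Frobenius calls, at most one inversion, and*
$$O(\min\{k\log p,\ \log p+\log D\log k\})$$
*multiplications in $L$.*

*(ii) Suppose $p^k-1=dH$, $\gcd(m,H)=1$ and $c^H=1$. Within the same bounds, with $D=dm$, one can compute a power of $c$ that is an $m$-th root of $c$.*

*Proof.* All exponents involved are less than $p^k$, so binary powering gives the bound $O(k\log p)$. We prove the other bound.

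(i) Write $p^i=DQ_i+R_i$ with $0\le R_i<D$. Then $Q_{i+j}=p^iQ_j+R_jQ_i+\lfloor R_iR_j/D\rfloor$, so
$$c^{Q_{i+j}}=\sigma^i(c^{Q_j})\,(c^{Q_i})^{R_j}\,c^{\lfloor R_iR_j/D\rfloor}.$$
Compute $c^{Q_1}$ with $O(\log p)$ multiplications, and follow the binary addition chain for $k$. Each step takes one call and $O(\log D)$ multiplications. Finally, $\lfloor(p^k-1)/D\rfloor$ equals $Q_k$ if $R_k\ne0$, and $Q_k-1$ otherwise.

(ii) Choose $0\le u<m$ with $uH\equiv-1\pmod m$. Then $c^{(uH+1)/m}$ is an $m$-th root of $c$. Write $H=mQ+R$ with $0\le R<m$. Then $Q=\lfloor(p^k-1)/(dm)\rfloor$, and
$$c^{(uH+1)/m}=(c^Q)^u\,c^{(uR+1)/m}.$$
Part (i) gives $c^Q$. The two remaining exponents are at most $m$. ∎

### 5.2 Proof of Theorem 1

Put $K=\mathbb F_{p^s}$, $\tau=\sigma^s$, $\nu=n/s$ and $H=(p^s-1)/t$. Note that $\log p$ and $\log t$ are both $O(\Lambda)$, since $t<p^s$.

We begin with the trace reduction of [DS14]. For $c\in L$, define
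$$\lambda_i=a^{(p^{is}-1)/t},\qquad b_i=\sum_{j<i}\lambda_j\tau^j(c).$$
These satisfy
$$\lambda_{i+j}=\lambda_i\tau^i(\lambda_j),\qquad b_{i+j}=b_i+\lambda_i\tau^i(b_j).\tag{5}$$
Compute $\lambda_1=a^H$ by Lemma 11(i). Then (5) gives $\lambda_\nu$ and $b=b_\nu$ with $O(\log n)$ calls and multiplications. The element $a$ is a $t$-th power exactly when $\lambda_\nu=1$.

Suppose $a=\gamma^t$. Then $\tau^j(\gamma)=\lambda_j\gamma$, so
$$\gamma b=\operatorname{Tr}_{L/K}(\gamma c)\in K.$$
For uniformly random $c$, this is nonzero with probability $1-p^{-s}\ge1/2$. Repeat until $b\ne0$, and put $a'=ab^t=(\gamma b)^t$. Then $a'$ is a $t$-th power in $K^*$, so $a'^H=1$. Any $t$-th root $\beta$ of $a'$ gives the root $\beta/b$ of $a$.

*Case $t^2\nmid p^s-1$.* Here $\gcd(t,H)=1$. Lemma 11(ii), with $k=s$ and $d=m=t$, computes $\beta$ directly in $L$.

*Case $t^2\mid p^s-1$.* The trace $\eta\in K$ of a random element of $L$ is uniformly distributed, so it generates $K$ with probability at least $1/2$. It is computed by (5) with $a=1$. Theorem 2(b) gives its minimal polynomial $h$, and we repeat until $\deg h=s$. The circuits of Theorem 2(b) then move $a'$ to $\mathbb F_p[Y]/(h)$, where we extract one $t$-th root, and move the result back.

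In expectation, the algorithm uses $O(\Lambda+\log n)$ multiplications, $O(1)$ inversions and $O(\log n)$ Frobenius calls. The second case adds $O(1)$ uses of Theorem 2(b) and the subfield root. An inversion costs $O(\mathsf M(n)\log n)$.

For (a), perform every call with the first version of Theorem 2(b).

For (b), observe that all Frobenius exponents lie on one chain: the binary chain for $s$, followed by $s$ times the binary chain for $\nu$. Precompute circuits for these $O(\log n)$ automorphisms, and for one generator $\eta$ of $K$, with the second version of Theorem 2(b). This depends only on $f$ and $s$, and it has the stated cost and storage. Each call then costs $O(\mathsf M(n)\log n)$. ∎

The calls can also be performed with [KU11]. For fixed $p$ and $t^2\nmid p^s-1$, this gives $t$-th roots in an expected $n^{1+o(1)}\log t$ bit operations, without precomputation.

### 5.3 Proof of Corollary 3

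Let $a\in L^*$, and put $d=\gcd(m,q-1)$ and $H=(q-1)/d$. The element $a$ is an $m$-th power exactly when $a^H=1$, which Lemma 11(i) tests. Suppose that it is. Since $\gcd(m/d,H)=1$, Lemma 11(ii) gives $c$ with $c^{m/d}=a$ and
$$c^{(q-1)/d}=1.\tag{6}$$
It remains to find a $d$-th root of $c$.

While $d$ has a prime factor $t$ dividing $2n$, use Theorem 1 to replace $c$ by any $t$-th root of $c$, and replace $d$ by $d/t$. Such a root exists by (6), and (6) holds again for the new pair. For odd $t$, the hypothesis gives $t^2\nmid p^s-1$, because $p^s-1$ divides $p^{t-1}-1$. So the only subfield roots needed are square roots in $\mathbb F_p$.

When the loop ends, every prime $t\mid d$ is odd and does not divide $n$. For such a prime,
$$\frac{q-1}{p^s-1}\equiv\frac ns\not\equiv0\pmod t,$$
so $t^2\nmid q-1$. Hence $\gcd(d,(q-1)/d)=1$, and Lemma 11(ii) gives the remaining $d$-th root.

The primes used in the loop have product at most $m$. So there are at most $\log_2m$ iterations, and their values of $\Lambda$ sum to $O((\log p+\log n)\log m)$. This proves the first bound.

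For the second bound, precompute circuits for all $\sigma^{2^j}$ with $2^j\le n$. Every Frobenius call then costs $O(\mathsf M(n)\log^2n)$. ∎

### 5.4 Proof of Theorem 4

Let $a=\gamma^2\ne0$. Write $n=2^kl$ with $l$ odd, and let $L_j$ be the subfield of degree $2^jl$. Using (5), compute $\xi_i$ and $\lambda_i=a^{(p^i-1)/2}$ along the binary chain for $l$ followed by $k$ doublings.

We first find $b\in L^*$ with $\gamma b\in L_0$. If $k=0$, take $b=1$. Otherwise, for $j=k,\dots,1$, we maintain $b\in L^*$ with $\gamma b\in L_j$, and an element $\theta\in L_j\setminus L_{j-1}$. Initially $b=1$ and $\theta=x$.

Put $i=2^{j-1}l$. For $c\in\{b,b\theta\}$,
$$\operatorname{Tr}_{L_j/L_{j-1}}(\gamma c)=\gamma\big(c+\lambda_i\sigma^i(c)\big).$$
The elements $\gamma b$ and $\gamma b\theta$ form a basis of $L_j$ over $L_{j-1}$, so at least one of these traces is nonzero. Take the corresponding $c+\lambda_i\sigma^i(c)$ as the new $b$.

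If $j\ge2$, at least one of the elements $\theta+\sigma^i(\theta)$ and $\theta\,\sigma^i(\theta)$ of $L_{j-1}$ lies outside $L_{j-2}$. Otherwise $\theta$ would satisfy a quadratic equation over $L_{j-2}$, and so would lie in $L_{j-1}$. One Frobenius call tests membership in $L_{j-2}$, so we can select the new $\theta$.

Now $\delta=\gamma b\in L_0$, and $a'=\delta^2=ab^2$ is known. We finish with the classical norm argument for odd degree. Compute by doubling
$$w=\prod_{0\le i<(l-1)/2}\sigma^{2i+1}\big(a'^{(p+1)/2}\big)=\delta^{p+p^2+\cdots+p^{l-1}}.$$
Then $\delta w$ is the norm of $\delta$ from $L_0$ to $\mathbb F_p$. So $a'w^2$ is a square in $\mathbb F_p$. If $\beta$ is a square root of it, then $\beta/(bw)$ is a square root of $a$.

In total we used $O(\log n)$ Frobenius calls, $O(\log p+\log n)$ multiplications and one inversion, with no random choices. ∎
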